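# The kernel and the image of the spin Brauer functor

Claude

*Autonomous unpublished manuscript*

**Abstract.** McNamara and Savage proved that, over $\mathbb C$, the functor from the spin Brauer category to modules for $\mathrm{Spin}(N)$ or $\mathrm{Pin}(N)$ is full. We show that its kernel is generated by one explicit relation, in characteristic $0$ and in characteristic $p>N+1$. The kernel of the quantum functor is generated by two relations. We determine exactly the odd primes for which the functor is full, disproving the expectation that it always is. We also give a presentation of the tilting modules for the spin and pin groups in every characteristic other than $2$. All results cover both types $B$ and $D$.

## 1. Results

### 1.1. Setting

Let $\Bbbk$ be algebraically closed of characteristic $p\ne2$, with $p=0$ allowed. Let $V$ have orthonormal basis $e_1,\dots,e_N$, where $N\ge3$. Let $\mathrm{Cl}(V)$ be its Clifford algebra, with $vw+wv=2(v,w)$, and let $S$ be the spin module. Put
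$$n=\lfloor N/2\rfloor,\qquad \kappa=(-1)^{nN},\qquad \sigma=(-1)^{\binom n2+nN},\qquad D=\sigma2^n,$$
$$(G,\ell)=(\mathrm{Pin}(V),N)\ \text{ for $N$ even},\qquad (G,\ell)=(\mathrm{Spin}(V),n)\ \text{ for $N$ odd}.$$

The spin Brauer category $\mathcal{SB}$ of [MS1, Def. 5.1] is the linear symmetric monoidal category generated by two objects, also written $S$ and $V$, and a vertex $\tau:V\otimes S\to S$. Both objects are self-dual through symmetric caps $\cap$ and cups $\cup$, and their circles have values $D$ and $N$. Write $c$ for crossings, $\tau':S\otimes V\to S$ for the rotated vertex, and $\tau_2=\tau(1\otimes\tau)$. The remaining relations are
$$\tau c_{S,V}=\kappa\tau',\qquad \tau_2\big((1+c_{V,V})\otimes1\big)=2\cap\otimes1 .$$
The second is the *Clifford relation*. We use three endomorphisms of $S\otimes S$:
$$E=\cup\cap,\qquad X=c_{S,S},\qquad \beta=(\tau'\otimes\tau)(1\otimes\cup_V\otimes1).$$
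Thus $\beta$, the *barbell*, is two spin strands joined by a vector rung.

The incarnation functor $F:\mathcal{SB}\to G\text{-mod}$ [MS1, Thm. 6.1, Rem. 6.8] sends $\tau$ to Clifford multiplication. It sends the spin cap to a form $\Phi$ with $\Phi(x,y)=\sigma\Phi(y,x)$ and $\Phi(vx,y)=\kappa\Phi(x,vy)$. Crossings go to flips, except that $F(X)=\sigma\cdot\mathrm{flip}$.

A $G$-module is *tilting* if its restriction to $\mathrm{Spin}(V)$ is. For $p=0$, all finite-dimensional modules are tilting. We write $\operatorname{Kar}$ for the additive Karoubi envelope.

### 1.2. Previous work

- Over $\mathbb C$, McNamara and Savage [MS1] prove that $F$ is full. After imposing one more relation for odd $N$, they identify its kernel with the negligible morphisms, without giving generators. In Remark 6.8 they state that they expect fullness in all odd characteristics.
- In [MS2] they construct a full quantum functor and leave its kernel undetermined.
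- Bodish, Elias and Rose [BER] present the category generated by the fundamental $U_q(\mathfrak{so}_{2n+1})$-modules over $\mathbb C(q)$. They record that no explicit description of the kernel in [MS2] is in the literature, and that a web category for $\mathfrak{so}_8$ has not appeared.
- For the orthogonal group, so without spin modules, there are presentations by Bodish and Wu [BW] in the quantum case and by Bodish and Tubbenhauer [BT] in odd characteristic.

### 1.3. New results

Put $k^*=k$ for $k$ even and $k^*=N-k$ for $k$ odd, and
$$\lambda_k=N-2k^*=(-1)^k(N-2k),\qquad \chi_k=\kappa^k(-1)^{\binom k2}.$$

Let $\mathcal C$ be the symmetric monoidal category obtained from $\mathcal{SB}$ by adjoining $P_0,\dots,P_\ell\in\operatorname{End}(S\otimes S)$, subject to the relations below. Define $b_r$ by
$$\sum_{r\ge0}b_rz^r=\sum_k(1+z)^{N-k^*}(1-z)^{k^*}P_k .$$
Superscripts indicate the strands on which a morphism acts, and $\operatorname{ptr}$ closes the rightmost strand.

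- **(R1)** $P_jP_k=\delta_{jk}P_k$ and $\sum_kP_k=1$.
- **(R2)** $E=DP_0$, $\ \beta=\sum_k\lambda_kP_k$, and $X=\sum_k\chi_kP_k$.
- **(R3)** $\operatorname{ptr}P_k=D^{-1}\binom Nk1_S$.
- **(R4)** For $r,s\ge1$, on three strands,
$$\sum_{h=0}^{\min(r,s)}\kappa^h(-1)^{\binom{h+1}2}\Big(b^{12}_{r-h}b^{13}_hb^{23}_{s-h}-(-1)^{rs}\,b^{23}_{s-h}b^{13}_hb^{12}_{r-h}\Big)=0 .$$

Only finitely many of these are nontrivial, since $b_r=0$ for $r>N$.

**Theorem A.** In every characteristic $p\neq2$, $F$ extends to a fully faithful functor on $\mathcal C$. It induces a monoidal equivalence $\operatorname{Kar}\mathcal C\simeq\operatorname{Tilt}G$.

**Theorem B.** Let $p>2$. The original functor $F:\mathcal{SB}\to G\text{-mod}$ is full if and only if one of the following holds:

- $N$ is odd and $N<6p$;
- $N+p\equiv3\pmod4$ and $N<3p$;
- $N+p\equiv1\pmod4$ and $N<p$.

The smallest failure is $N=6$, $p=3$.

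When $\lambda_0,\dots,\lambda_\ell$ are distinct, put
$$\Pi_k(x)=\prod_{0\le j\le\ell,\ j\ne k}\frac{x-\lambda_j}{\lambda_k-\lambda_j}.$$

**Theorem C.** Let $p=0$ or $p>N+1$. The kernel of $F$ on $\mathcal{SB}$ is the tensor ideal generated by the single relation
$$E=D\,\Pi_0(\beta).\tag{F}$$
Hence $\operatorname{Kar}(\mathcal{SB}/(\mathrm F))\simeq\operatorname{Tilt}G$. If $p=N+1$, then (F) does not generate the kernel.

Relation (F) is a form of the classical Fierz identity. What is new is that it implies every other relation.

For the quantum statement, let $K=\mathbb C(q^{1/4})$ and $[x]=(q^x-q^{-x})/(q-q^{-1})$. Let $U_q(N)$ be $U_q(\mathfrak{so}_N)$ for $N$ odd and $U_q(\mathfrak{so}_N)\rtimes\mathbb Z/2$ for $N$ even. Its modules are taken finite-dimensional and of type 1. By [MS2, §§6–7] there is a full functor $F_q:\mathcal{QSB}\to U_q(N)\text{-mod}$, and every module is a summand of a sum of objects in its image.

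We recall $\mathcal{QSB}$ in §6. Its parameters $\kappa_q=\kappa q^{(1-N)/2}$, $t$ and $D_q$ are Laurent polynomials in $q^{1/4}$, with values $\kappa$, $1$ and $D$ at $q^{1/4}=1$. In this setting put
$$\lambda_k=(-1)^k(q^{N/2-1}+q^{1-N/2})[N/2-k],\qquad \chi_k=t\kappa_q^{-k}(-q)^{-\binom k2}.$$
These specialize to the earlier values.

**Theorem D.** The kernel of $F_q$ is the tensor ideal generated by
$$E=D_q\Pi_0(\beta),\qquad X=\sum_{k=0}^\ell\chi_k\Pi_k(\beta).\tag{F$_q$}$$
Hence $\operatorname{Kar}(\mathcal{QSB}/(\mathrm F_q))\simeq U_q(N)\text{-mod}$.

**Corollary E.** Let $N$ be even. To $\mathcal C$ or to $\mathcal{QSB}/(\mathrm F_q)$, as a braided monoidal category, adjoin $\Gamma:S\to S$ with
$$\Gamma^2=1,\qquad \Gamma\otimes\Gamma=\sum_k(-1)^{n-k}P_k,$$
where $P_k=\Pi_k(\beta)$ in the quantum case. The Karoubi envelope of the result is equivalent to $\operatorname{Tilt}\mathrm{Spin}(N)$, respectively to $U_q(\mathfrak{so}_N)\text{-mod}$.

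This presents the type $D$ categories with their half-spin modules. The fundamental modules other than $V$ appear as images of idempotents. We do not treat characteristic $2$ or roots of unity.

The use of Howe duality to prove a presentation follows [CKM] and [BT]. The relevant duality appears in [We] in characteristic $0$, and related modular dualities appear in [AR]. Section 3 proves the version we need.

## 2. Preliminaries

Identify $S\otimes S$ with $\operatorname{End}S$ by $x\otimes y\mapsto x\,\Phi(y,-)$. Then the cup becomes the identity operator. The ordered products $e_I$ with $|I|\le\ell$ form a basis. Those with $|I|=k$ span a $G$-submodule $\Lambda^kV$. Let $\pi_k$ be the projection onto it. For odd $N$, the operators $e_I$ and $e_{I^c}$ are proportional, and we put $\pi_{N-k}=\pi_k$.

The commuting involutions $T_a=\kappa\,e_a\otimes e_a$ act by $u\mapsto e_aue_a$. Each $e_I$ is a joint eigenvector, and exactly $|I|^*$ of its eigenvalues are $-1$. Therefore
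$$\prod_{a=1}^N(1+zT_a)=\sum_{k=0}^\ell(1+z)^{N-k^*}(1-z)^{k^*}\pi_k .\tag{2.1}$$
We have $F(\beta)=\sum_aT_a$. The map $F(X)$ takes the adjoint with respect to $\Phi$, so it is the anti-automorphism with $e_a\mapsto\kappa e_a$. Thus
$$F(E)=D\pi_0,\qquad F(\beta)=\sum_k\lambda_k\pi_k,\qquad F(X)=\sum_k\chi_k\pi_k .\tag{2.2}$$
Since $\operatorname{End}_GS=\Bbbk$, the operator $\operatorname{ptr}\pi_k$ is a scalar. Closing the other strand shows that this scalar is $D^{-1}\binom Nk$. So the $\pi_k$ satisfy (R1)–(R3).

**Lemma 2.1.** For each presented category in §1.3, the functor to modules is fully faithful if it is bijective on $\operatorname{End}(S^{\otimes m})$ for all $m\ge3$.

*Proof.* The unit is a retract of $S\otimes S$, since $D\ne0$. So is $V$, because a spin loop with two vector legs equals $D\cap_V$. In $\mathcal{SB}$ this follows from the Clifford relation, as the loop is symmetric in its two legs. The quantum version is checked in §6.3.

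Thus each word in $S,V$ is a retract of $S^{\otimes m}$ for all large $m$ having the parity of its number of letters $S$. Between words of opposite parity there are no nonzero morphisms on either side. ∎

For even $N$, let $\Gamma$ act by $\pm1$ on the half-spin modules $S^\pm$, and put $\Gamma_1=\Gamma\otimes1^{\otimes(m-1)}$. The group $\mathrm{Pin}/\mathrm{Spin}$ acts on $\operatorname{End}_{\mathrm{Spin}}(S^{\otimes m})$ by an involution that negates $\Gamma_1$. Hence
$$\operatorname{End}_{\mathrm{Spin}}(S^{\otimes m})=\operatorname{End}_{\mathrm{Pin}}(S^{\otimes m})\oplus\Gamma_1\operatorname{End}_{\mathrm{Pin}}(S^{\otimes m}).\tag{2.3}$$
The same argument applies to $U_q(\mathfrak{so}_N)\subset U_q(N)$.

## 3. Invariants in a Clifford algebra

We use four standard facts about a simply connected semisimple group $H$. Here $\nabla(\nu)$ is the induced module of highest weight $\nu$, whose dimension is given by Weyl's formula.

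- **(G1)** Finite-dimensional modules for the distribution algebra $\operatorname{Dist}H$ are the same as finite-dimensional rational $H$-modules [Ja, II.1.20].
- **(G2)** Let $\Omega^+$ be a finite saturated set of dominant weights. The largest submodule of $\Bbbk[H]$ whose composition factors have highest weights in $\Omega^+$ has dimension $\sum_{\nu\in\Omega^+}(\dim\nabla(\nu))^2$ [Do], [Ja, II.A].
- **(G3)** For dominant $\nu,\nu'$, multiplication $\nabla(\nu)\otimes\nabla(\nu')\to\nabla(\nu+\nu')$ is surjective [RR].
- **(G4)** Tensor products and summands of tilting modules are tilting. The character of a tilting module determines the dimension of its invariants, independently of $p$ [Ja, II.4, II.E].

The module $S$ is tilting, since its summands are minuscule.

Fix $m\ge3$. Let $U_m$ be generated by the coefficients of series $R_{ij}(z)=\sum_{r\ge0}u_r^{ij}z^r$, where $u^{ij}_0=1$ and $i\ne j$ lie in $\{1,\dots,m\}$. The relations, for distinct indices, are:

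- **(U1)** $R_{ji}(z)=R_{ij}(-z)$;
- **(U2)** $R_{ij}(x)R_{ij}(y)=(1-xy)^NR_{ij}\big(\frac{x+y}{1-xy}\big)$;
- **(U3)** $R_{ij}(x)R_{kl}(y)=R_{kl}(y)R_{ij}(x)$;
- **(U4)** $R_{ij}(x)R_{il}(-xy)R_{jl}(y)=R_{jl}(y)R_{il}(xy)R_{ij}(x)$.

Put $\overline U_m=U_m/(u_r^{ij}:r>N)$.

Let $C_m$ be the Clifford algebra on orthonormal vectors $\xi_1,\dots,\xi_m$. The series $1+z\xi_i\xi_j$ satisfy (U1)–(U4) with exponent $1$ in place of $N$. For (U4), put $I=\xi_i\xi_j$ and $J=\xi_j\xi_l$. Then $I^2=J^2=-1$ and $IJ=-JI=\xi_i\xi_l$, and both sides equal
$$1-x^2y^2+x(1+y^2)I+y(1+x^2)J .$$

Let $M=\mathrm{Cl}(V\otimes\Bbbk^m)$, with generators $\theta_{ai}=e_a\otimes\xi_i$. We obtain a homomorphism
$$\phi:\overline U_m\to M,\qquad R_{ij}(z)\mapsto\prod_{a=1}^N(1+z\theta_{ai}\theta_{aj}),$$
because factors with different $a$ commute. The coefficient of $z^r$ is, up to sign, the canonical invariant of $\Lambda^rV\otimes\Lambda^rV$. So the image lies in $M^{O(V)}$.

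**Proposition 3.1.**

(a) The map $\phi:\overline U_m\to M^{O(V)}$ is an isomorphism.

(b) The algebra $\overline U_{m+1}$ is spanned by the products $a\,u_r^{m,m+1}a'$ with $a,a'$ in the image of $\overline U_m$.

*Proof.* Let $H=H_m=\mathrm{Spin}(m)\subset C_m$.

**Step 1: $U_m\cong\operatorname{Dist}H$.** Give $u_r^{ij}$ degree $r$. By (U2), $u_r^{ij}u_s^{ij}$ is a combination of the $u_h^{ij}$ with $h\le r+s$. By (U1), (U3) and (U4), generators attached to different pairs commute modulo lower degree. So the ordered monomials $\prod_{i<j}u^{ij}_{r_{ij}}$ span $U_m$.

A point $g$ of $H$ over a power series ring, with constant term $1$, defines a series $[g]$ of distributions by $[g](f)=f(g)$. We have $[gg']=[g][g']$. Put
$$g_{ij}(z)=(1+z^2)^{-1/2}(1+z\xi_i\xi_j)\in H(\Bbbk[[z]]).$$
The scalar series $(1+z^2)^{1/2}$ also satisfies (U1)–(U4) with exponent $1$. Hence $R_{ij}(z)\mapsto(1+z^2)^{N/2}[g_{ij}(z)]$ defines a homomorphism $U_m\to\operatorname{Dist}H$.

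The $\xi_i\xi_j$ with $i<j$ form a basis of $\operatorname{Lie}H$, so $\prod_{i<j}g_{ij}(z_{ij})$ is a formal chart at the identity. Its coefficients therefore form a basis of $\operatorname{Dist}H$. They still do after multiplication by the unit $\prod(1+z_{ij}^2)^{N/2}$. Thus the ordered monomials map to a basis, which proves the claim.

**Step 2: an upper bound.** The ordered monomials show that $\overline U_m$ is finite-dimensional. By (G1), its left regular module is an $H$-module, and $H$ commutes with right multiplications. So $H$ acts through a homomorphism $\eta:H\to\overline U_m^\times$. The span of $\eta(H)$ is a left ideal containing $1$, so it is all of $\overline U_m$. Hence $\overline U_m^{\,*}$ embeds in $\Bbbk[H]$ as a submodule.

Let $Z_{ij}=\{x+y\xi_i\xi_j:x^2+y^2=1\}$. The circles $Z_{2i-1,2i}$ generate a maximal torus. A weight $\nu$ restricts to $Z_{2i-1,2i}$ as $(x+\sqrt{-1}\,y)^{2\nu_i}$. On a vector of weight $\nu$ in $\overline U_m$, the series $R_{2i-1,2i}(z)$ acts by a polynomial whose square is
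$$(1+\sqrt{-1}\,z)^{N+2\nu_i}(1-\sqrt{-1}\,z)^{N-2\nu_i}.$$
So $N\pm2\nu_i$ are nonnegative even integers.

Let $\Omega_N^+$ be the set of dominant weights with all coordinates in $\{-N/2,-N/2+1,\dots,N/2\}$. It is saturated, and (G2) gives
$$\dim\overline U_m\le\delta:=\sum_{\nu\in\Omega_N^+}(\dim\nabla(\nu))^2 .$$

**Step 3: a lower bound.** Filter $M$ by degree, so that $\operatorname{gr}M=\Lambda(V\otimes\Bbbk^m)$. The components of degree $2\sum r_{ij}$ of the images of the ordered monomials are the $z$-coefficients of
$$\prod_{a=1}^N\prod_{i<j}(1+z_{ij}\theta_{ai}\theta_{aj})=\prod_{a=1}^N\sum_{|I|\text{ even}}\operatorname{Pf}_I(z)\prod_{i\in I}\theta_{ai}.\tag{3.1}$$
These coefficients span a space of the same dimension $\rho$ as the span of all products $\operatorname{Pf}_{I_1}\cdots\operatorname{Pf}_{I_N}$. Thus $\dim\operatorname{im}\phi\ge\rho$.

The Pfaffians are the restrictions to the big cell of a basis of $\nabla(\omega)$, where $\omega$ is a half-spin weight of $\mathrm{Spin}(2m)$. By (G3), $\rho=\dim\nabla(N\omega)$. In particular $\rho$ is independent of $p$.

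**Step 4: $\dim M^{O(V)}=\rho$.** As $O(V)$-modules, $M\cong\mathrm{Cl}(V)^{\otimes m}\cong\operatorname{gr}M$. If $p=0$, Weyl's first fundamental theorem says that the elements $\sum_a\theta_{ai}\theta_{aj}$ generate the invariants of $\operatorname{gr}M$. The coefficients of (3.1) are the monomials in these elements, divided by factorials. This proves the claim for $p=0$.

In general, $M$ is a sum of copies of $S^{\otimes2m}$ as a $\mathrm{Spin}(V)$-module. By (G4), the number
$$\dim M^{SO(V)}=\dim M^{O(V)}+\dim(M\otimes\det)^{O(V)}$$
is independent of $p$. Both modules on the right are defined over $\mathbb Z[1/2]$, where their invariants form saturated sublattices. So each term is at least its value in characteristic $0$. Both terms are therefore independent of $p$.

**Step 5: $\delta\le\rho$.** We may take $p=0$. Let $\Sigma$ be a spin module of $C_m$. The action of $U_m=\operatorname{Dist}H$ on $\Sigma^{\otimes N}$ factors through $\phi$, via $(C_m^{\rm even})^{\otimes N}\subset M$. So it suffices to show that $\nabla(\nu)$ occurs in $\Sigma^{\otimes N}$ for every $\nu\in\Omega_N^+$.

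We induct on the exponent, starting from $0$. Move each nonzero coordinate of $\nu$ towards zero by $1/2$, and replace each zero coordinate by $1/2$. The result $\nu'$ lies in $\Omega_{N-1}^+$, and $\nu-\nu'$ is a weight of $\Sigma$. The minuscule Pieri rule gives $\nabla(\nu)\subset\nabla(\nu')\otimes\Sigma$.

Combining the steps,
$$\dim\overline U_m\le\delta\le\rho\le\dim\operatorname{im}\phi\le\dim M^{O(V)}=\rho .$$
This proves (a).

**Step 6: proof of (b).** A linear form killing all $u^{ij}_r$, for fixed $i,j$, pulls back to a function on $Z_{ij}$ with zero Taylor series at $1$. Hence $\eta(Z_{ij})$ lies in the span of the $u_r^{ij}$. The circles $Z_{ij}$ with $i,j\le m$ generate $H_m$. It therefore suffices to show that $H_mZ_{m,m+1}H_m$ is dense in $H_{m+1}$.

Suppose $g\in H_{m+1}$ sends $\xi_{m+1}$ to $v+y\xi_{m+1}$, with $v\in\Bbbk^m$ and $y^2\ne1$. This is a nonempty open condition. Then $v$ is anisotropic, so an element of $H_m$ moves it to a multiple of $\xi_m$. An element of $Z_{m,m+1}$ moves the resulting unit vector to $\xi_{m+1}$, whose stabilizer is $H_m$. Thus $g\in H_mZ_{m,m+1}H_m$. ∎

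## 4. Proof of Theorem A

**The functor exists.** Consider the series
$$\sum_rb_r^{ij}\otimes(\kappa z\,\xi_i\xi_j)^r .\tag{4.1}$$
With $I,J$ as in §3,
$$I^{r-h}(-IJ)^hJ^{s-h}=(-1)^{\binom{h+1}2}I^rJ^s,\qquad J^{s-h}(IJ)^hI^{r-h}=(-1)^{\binom{h+1}2+rs}I^rJ^s .$$
So the coefficient of $x^ry^s$ in (U4), for the series (4.1), is (R4) tensored with a unit.

Define
$$\Theta:M\to\operatorname{End}(S^{\otimes m})\otimes C_m,\qquad\theta_{ai}\mapsto e_a^{(i)}\otimes\xi_i .$$
This homomorphism respects the $\mathbb Z/2$-grading coming from $C_m$. It is injective, because $M$ has no nonzero proper graded ideal.

By (2.1), $\Theta\phi(R_{ij}(z))$ is the series (4.1) with $P_k$ replaced by $\pi_k$. Hence the $\pi_k$ satisfy (R4), and $F$ extends to $\mathcal C$ by $P_k\mapsto\pi_k$.

Let $A_m\subset\operatorname{End}_{\mathcal C}(S^{\otimes m})$ be the subalgebra generated by the $P_k^{ij}$. The polynomials $(1+z)^{N-k^*}(1-z)^{k^*}$ are linearly independent. So the $b_r$ and the $P_k$ have the same span.

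**$F$ is injective on $A_m$.** In $A_m\otimes C_m$, the series (4.1) equals
$$\sum_kP_k^{ij}\otimes(1+\kappa z\xi_i\xi_j)^{N-k^*}(1-\kappa z\xi_i\xi_j)^{k^*}.$$
It satisfies (U1) because $X$ commutes with the $P_k$. It satisfies (U2) by (R1), it clearly satisfies (U3), and it satisfies (U4) by (R4). We obtain $\psi:\overline U_m\to A_m\otimes C_m$ with
$$(F\otimes1)\psi=\Theta\phi .$$
The right side is injective by Proposition 3.1(a).

A monomial in the $u_r^{ij}$ maps to the corresponding monomial in the $b_r^{ij}$, tensored with $\pm\xi_Y$ for some even subset $Y\subset\{1,\dots,m\}$. Consequently
$$\operatorname{im}\psi=\bigoplus_YA_m^Y\otimes\xi_Y,\qquad A_m=\sum_YA_m^Y,$$
and $F$ is injective on each subspace $A_m^Y$.

If $N$ is odd, every $k^*$ is even, so $b_N=1$. Multiplication by the $b_N^{ij}$ then shows that all the $A_m^Y$ coincide. If $N$ is even, the $F(A_m^Y)$ lie in distinct components of the $(\mathbb Z/2)^m$-grading of $\operatorname{End}(S^{\otimes m})=\mathrm{Cl}(V)^{\otimes m}$. In both cases $F$ is injective on $A_m$.

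**$F(A_m)=\operatorname{End}_G(S^{\otimes m})$.** Let $\varepsilon:C_m\to\Bbbk$ be the linear map sending each ordered monomial $\xi_Y$ to $1$. Under $M\cong\mathrm{Cl}(V)^{\otimes m}$, the map $(1\otimes\varepsilon)\Theta$ is the natural action on $S^{\otimes m}$. By Proposition 3.1(a), it maps $M^{O(V)}$ into $F(A_m)$.

For even $N$ this action map is an isomorphism, and $G$ maps onto $O(V)$ by conjugation. For odd $N$ it is an isomorphism on $(\mathrm{Cl}(V)^{\rm even})^{\otimes m}$. There $-1\in O(V)$ acts trivially, so $G$-invariants are $O(V)$-invariants. In both cases every $G$-endomorphism comes from $M^{O(V)}$.

**$A_m=\operatorname{End}_{\mathcal C}(S^{\otimes m})$.** Apply $(1\otimes\varepsilon)\psi$ to Proposition 3.1(b). This shows that $A_{m+1}$ is spanned by the $aP_k^{m,m+1}a'$ with $a,a'\in A_m$. By (R3),
$$\operatorname{ptr}(A_{m+1})\subset A_m\qquad(m\ge3).\tag{4.2}$$

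Let $f$ be a diagram in $\operatorname{End}_{\mathcal C}(S^{\otimes m})$. Each vector strand is a circle or joins two vertices. Since $\mathcal C$ is symmetric, each strand of the second kind can be shrunk to a barbell, up to sign. By (R2), we may therefore assume that $f$ is a composite of layers $g:S^{\otimes r}\to S^{\otimes r'}$, each containing one cup, cap or $P_k$.

Choose $m'\equiv m\pmod2$ larger than all the widths $r$. Put
$$\iota_r=1^{\otimes r}\otimes\cup^{\otimes(m'-r)/2},\qquad \jmath_r=1^{\otimes r}\otimes(D^{-1}\cap)^{\otimes(m'-r)/2},$$
so that $\jmath_r\iota_r=1$. For each layer, $\iota_{r'}g\jmath_r$ is either a product of elements $P_k^{i,i+1}$ or a multiple of a Temperley–Lieb diagram. Such a diagram is a product of elements $E^{i,i+1}=DP_0^{i,i+1}$. Hence
$$f\otimes P_0^{\otimes(m'-m)/2}=\iota_mf\jmath_m\in A_{m'}.$$
Closing the last $m'-m$ strands and using (4.2) gives $f\in A_m$. By Lemma 2.1, $F$ is fully faithful on $\mathcal C$.

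**Essential surjectivity.** Every fundamental weight of $\mathrm{Spin}(V)$ is the highest weight of a summand of $S$ or of $S\otimes S$. So every indecomposable tilting $\mathrm{Spin}(V)$-module is a summand of a tensor power of $S$.

For even $N$, a tilting $G$-module $T$ is a summand of $\operatorname{Ind}\operatorname{Res}T$, since $p\ne2$. It is therefore a summand of $W\oplus(W\otimes\Lambda^NV)$ for some sum $W$ of tensor powers of $S$. Finally, $\Lambda^NV$ is a summand of $S\otimes S$. ∎

## 5. Proof of Theorem B

Let $B=F(\operatorname{End}_{\mathcal{SB}}(S\otimes S))$. By Theorem A, $F$ is full on $\mathcal{SB}$ if and only if $B$ contains every $\pi_k$. In this section we omit $F$ from the notation.

**Lemma 5.1.** For $p>2$, the algebra $B$ is generated by $\beta$, $X$ and the $\pi_k$ with $k<p$.

*Proof.* In a diagram with four spin endpoints, the spin strands form two arcs and some loops. A loop with $r$ legs evaluates to $\pm\operatorname{tr}_S(v_1\cdots v_r)$.

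Identify $\Lambda V$ with $\mathrm{Cl}(V)$, so that $v\cdot x=v\wedge x+\iota_vx$, where $\iota_v$ is contraction. This formula expresses Clifford products through wedge products and inner products, and conversely, with integer coefficients. The trace vanishes on $\Lambda^kV$ unless $k=0$, or $k=N$ is odd. In those two cases $\operatorname{tr}(x)1_S=2^nx$.

It follows that $\operatorname{tr}(v_1\cdots v_r)1_S$ is a fixed linear combination of terms of the form (product of inner products) times (Clifford product of the remaining $v_i$). So every loop can be absorbed into one of the arcs.

The Clifford relation reorders the vertices along an arc, up to sign and modulo diagrams with fewer vertices. A chord joining adjacent vertices of one arc contributes the scalar $N$. By induction, $B$ is spanned by ladders between the two arcs. The three pairings of the endpoints give $\beta^r$, $X\beta^r$, and the quarter-turn of $\beta^r$.

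By (2.2), $\beta^p=\beta$. By (2.1), $b_r$ is the $r$-th elementary symmetric function of the $T_a$, so
$$\beta b_r=(r+1)b_{r+1}+(N-r+1)b_{r-1}.$$
Thus the powers of $\beta$ have the same span as the $b_r$ with $r<p$. For $r\le N$ we have $b_r=\pm\sum_{|I|=r}e_I\otimes e_I$. Its quarter-turn is $u\mapsto\pm\sum_{|I|=r}\operatorname{tr}(e_Iu)e_I$, which is $\pm2^n\pi_r$. ∎

A unital subalgebra of $\bigoplus_k\Bbbk\pi_k$ is the whole algebra exactly when it separates the indices. So fullness fails exactly when there are $p\le k<k'\le\ell$ with
$$\lambda_k\equiv\lambda_{k'}\pmod p,\qquad\chi_k=\chi_{k'}.\tag{5.1}$$

**Odd $N$.** Here $\lambda_k=N-2k^*$ and $\chi_k=(-1)^{k^*/2}$. As $k$ runs over $[p,n]$, the number $k^*$ runs over the even integers from $p+1$ to $N-p$. Condition (5.1) says that two of them are congruent modulo $4p$. This happens exactly when $N-2p-1\ge4p$, that is, when $N>6p$.

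**Even $N$.** If $k$ and $k'$ have the same parity, (5.1) says $k\equiv k'\pmod{4p}$. This requires $N\ge5p$.

If they have opposite parity, (5.1) says
$$k+k'\equiv N\pmod p,\qquad k+k'\equiv1\pmod4 .$$
The sum $k+k'$ takes exactly the odd values in $[2p+1,2N-1]$. So we need an integer $j$ with $N+jp\equiv1\pmod4$ and $N>p\max(j,2-j)$.

If $N+p\equiv1\pmod 4$, then $j\equiv1\pmod4$, and such a $j$ exists exactly when $N>p$. If $N+p\equiv3\pmod 4$, then $j\equiv3\pmod4$, and such a $j$ exists exactly when $N>3p$. Both ranges include the range $N\ge5p$. ∎

## 6. The kernels

### 6.1. A common calculation

The category $\mathcal{QSB}$ of [MS2, §2] is the ribbon category generated by self-dual objects $S,V$ and a vertex $\tau$. Its circles have values $D_q$ and $[N-1]+1=\lambda_0$, and its other relations are
$$c_{V,V}-c_{V,V}^{-1}=(q-q^{-1})(1-\cup\cap),\qquad \cap c_{V,V}=\kappa_q^2\cap,\qquad\cap X=t\cap,$$
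$$\tau c_{S,V}=\kappa_q\tau',\qquad \tau_2\big((1+qc_{V,V})\otimes1\big)=(1+q\kappa_q^2)\cap\otimes1 .$$
The ribbon identity $\tau c_{S,V}c_{V,S}=\kappa_q^2\tau$ gives $\tau'c_{V,S}=\kappa_q\tau$. This presentation makes sense over the local ring $\mathcal O$ of $\mathbb C[q^{\pm1/4}]$ at $q^{1/4}=1$. So do the relations (F$_q$).

We treat two cases together, and drop the subscripts from $\kappa_q$ and $D_q$.

- *Classical:* the ground ring is $\Bbbk$ with $p=0$ or $p>N+1$, we set $q=t=1$, and $\mathcal Q=\mathcal{SB}/(\mathrm F)$.
- *Quantum:* the ground ring is $\mathcal O$, and $\mathcal Q=\mathcal{QSB}_{\mathcal O}/(\mathrm F_q)$.

Through the end of Lemma 6.1 we work before taking the quotient.

Composing the Clifford relation with a cup gives $\tau_2(\cup\otimes1)=\lambda_01_S$. Substituting $\tau'=\kappa^{-1}\tau c_{S,V}$, or $\tau'=\kappa\tau c_{V,S}^{-1}$, and using the Clifford relation gives
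$$\begin{aligned}
\tau(1\otimes\tau')+q\,\tau'(\tau\otimes1)&=(\kappa^{-1}+q\kappa)(\cap\otimes1)(1\otimes c_{S,V}),\\
\tau(1\otimes\tau')+q^{-1}\tau'(\tau\otimes1)&=(\kappa+q^{-1}\kappa^{-1})(\cap\otimes1)(1\otimes c_{V,S}^{-1}).
\end{aligned}\tag{6.1}$$
The scalars on the right are units.

By a *tangle* we mean a linear combination of diagrams having only vector strands. By the usual Kauffman skein reduction, the tangles with a given boundary are spanned by one diagram for each perfect matching.

Let $a_r$ be the antisymmetrizing idempotent on $r$ vector strands. It absorbs each positive crossing with factor $-q^{-1}$ and is killed by caps and cups. Classically it is the usual antisymmetrizer, which exists for $r\le N+1$. In the quantum case it is given by the recursion in [HS, §4]. The denominators there, $[j]$ and $1+q^{N-2j}$, are units in $\mathcal O$.

Put $L=\tau\otimes1_S$ and $L'=1_S\otimes\tau'$. Let $\mu_r:V^{\otimes r}\to S\otimes S$ be the spin cup with $r$ legs attached from below:
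$$\mu_0=\cup,\qquad\mu_{r+1}=L(1\otimes\mu_r)=L'(\mu_r\otimes1).$$
Put $\gamma_r=\mu_ra_r$. For $q=1$, the barbell calculation below is the one behind [MS1, Prop. 5.6].

**Lemma 6.1.** For $0\le r\le N+1$:

(a) $\mu_r=\gamma_r+\mu_{r-2}w$ for some tangle $w$, the last term being absent if $r<2$.

(b) $\beta\gamma_r=\lambda_r\gamma_r$ and $X\gamma_r=\chi_r\gamma_r$.

*Proof.* Work modulo morphisms of the form $\mu_{r-2}w$. By the Clifford relation, composing $\mu_r$ with a positive crossing multiplies it by $-q^{-1}$. Composing it with a cup gives zero. These are the rules obeyed by $a_r$, so $\mu_ra_r\equiv\mu_r$. This proves (a).

Part (b) holds for $r=0$. The first line of (6.1) and naturality of the braiding give
$$L(1\otimes\beta)+q\beta L=(1+q\kappa^2)L'c_{S\otimes S,V}^{-1},\qquad XL=\kappa^{-1}L'c_{V,S\otimes S}(1\otimes X).$$
Compose these with $(1\otimes\gamma_r)a_{r+1}=(1\otimes\mu_r)a_{r+1}$. Slide $\mu_r$ through the crossings and absorb the resulting $r$ vector crossings into $a_{r+1}$. By induction,
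$$(\lambda_r+q\beta)\gamma_{r+1}=(1+q^{2-N})(-q)^r\gamma_{r+1},\qquad X\gamma_{r+1}=\kappa^{-1}(-q)^{-r}\chi_r\gamma_{r+1}.$$
The stated scalars satisfy $\lambda_r+q\lambda_{r+1}=(1+q^{2-N})(-q)^r$ and $\chi_{r+1}=\kappa^{-1}(-q)^{-r}\chi_r$. This proves (b). ∎

For odd $N$, put $\epsilon=D^{-1}\cap\gamma_N:V^{\otimes N}\to\mathbf 1$. For even $N$, put $\epsilon=0$.

**Lemma 6.2.** The following hold in $\mathcal Q$.

(a) $\gamma_{N+1}=0$.

(b) Every morphism $V^{\otimes r}\to\mathbf 1$ is a tangle if $r$ is even. It has the form $\epsilon w$, with $w$ a tangle, if $r$ is odd.

(c) In the additive envelope, $S\otimes S$ is a retract of a finite sum of tensor powers of $V$.

*Proof.* (a) Since $\cap\beta=\lambda_0\cap$, we have $(\lambda_0-\lambda_k)\cap\gamma_k=0$. In the residue field, $\lambda_0-\lambda_k=2k^*$. Thus
$$\cap\gamma_k=0\quad\text{for }1\le k\le N+1,\text{ unless $k=N$ is odd}.\tag{6.2}$$
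Composing $E=D\Pi_0(\beta)$ with $\gamma_k$ gives
$$\cup\cap\gamma_k=D\,\Pi_0(\lambda_k)\gamma_k .\tag{6.3}$$
The integer $(N+1)^*$ differs from each $j^*$, $j\le\ell$, by a nonzero integer of absolute value at most $N+1$. So $\Pi_0(\lambda_{N+1})$ is a unit, and (6.2) and (6.3) give (a).

(b) By (a) and Lemma 6.1(a), every $\mu_s$ is a sum of terms $\gamma_kw$ with $k\le N$, $k\equiv s\pmod2$ and $w$ a tangle. By (6.2), the loop $\cap\mu_s$ is a tangle for even $s$, and has the form $\epsilon w$ for odd $s$.

For odd $N$ we have $\lambda_N=\lambda_0$, so (6.3) gives $\gamma_N=\cup\,\epsilon$. Hence
$$D\,\epsilon\otimes\epsilon=\cap\mu_{2N}(a_N\otimes a_N)$$
is a tangle. Any two copies of $\epsilon$ in a diagram can be moved side by side. It therefore remains to write each diagram using only vector strands and coupons $\cap\mu_s$.

In the classical case, the symmetric structure lets us isolate each spin loop as such a coupon, up to sign.

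In the quantum case, $(\beta-\lambda_0)E=0$ gives $\prod_{k=0}^\ell(\beta-\lambda_k)=0$. So the $\Pi_k(\beta)$ are orthogonal idempotents with sum $1$, and
$$X^{\pm1}=\sum_k\chi_k^{\pm1}\Pi_k(\beta).\tag{6.4}$$
Use (6.4) and (6.1) to remove every crossing that involves a spin strand. The spin strands are now disjoint simple closed curves.

Take an innermost one. Using $\tau'=\kappa^{-1}\tau c_{S,V}$, make each inward leg leave outward and pass under the loop. The loop now lies above everything in its interior, so it shrinks to a coupon $\cap\mu_s$. Repeat with the remaining loops.

(c) Rotate $E=D\Pi_0(\beta)$ by a quarter-turn. The left side becomes $1_{S\otimes S}$, and $\beta^k$ becomes a morphism that factors through $V^{\otimes k}$. ∎

### 6.2. Proof of Theorem C

By (2.2), $F$ factors through $\mathcal Q$, and $\pi_k=\Pi_k(F\beta)$. So $F$ is full by Theorem A. By duality and Lemma 6.2(c), it suffices to prove injectivity on $\operatorname{Hom}_{\mathcal Q}(V^{\otimes r},\mathbf 1)$.

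Write $\mu_r$ symbolically as a product $w_1\cdots w_r$, with letters labelling the legs. By the Clifford relation, its supercommutator with another letter $v$ is
$$2\sum_i(-1)^{i-1}(v,w_i)\,w_1\cdots\widehat{w_i}\cdots w_r .$$
Apply $N+1$ successive supercommutators to $\gamma_{N+1}=0$, and close the spin strand. We obtain
$$2^{N+1}D\,\det\big((v_i,w_j)\big)_{i,j=1}^{N+1}=0\quad\text{in }\mathcal Q.$$

In characteristic different from $2$, the relations among inner products of vectors in $V$ are generated by the $(N+1)$-minors of the Gram matrix [DP, §5]. Taking multilinear parts shows that a tangle killed by $F$ is zero in $\mathcal Q$. With Lemma 6.2(b), this settles even $r$. For $r$ odd and $N$ even, the morphism space is zero.

Let $r$ and $N$ be odd, and suppose $F(f)=0$. Then $f\otimes\epsilon=0$ by the even case. Let $\epsilon^\vee:\mathbf 1\to V^{\otimes N}$ be the dual of $\epsilon$. The composite $\epsilon\epsilon^\vee$ is a scalar by Lemma 6.2(b). Since $F(\epsilon)$ is a nonzero multiple of the determinant, this scalar is a nonzero multiple of $N!$. Hence $f=0$.

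Finally, let $p=N+1$. In dimensions $p-1$ and $2p-1$, the parameters $(N,D,\kappa)$ both reduce to $(-1,(-1)^{(p-1)/2},1)$, because $2^{(p-1)/2}\equiv(-1)^{(p^2-1)/8}\pmod p$. In both dimensions $\ell=p-1$ and the $\lambda_k$ exhaust $\mathbb F_p$. So the two categories $\mathcal{SB}/(\mathrm F)$ coincide. The signed sum of all permutations of $p$ vector strands is killed in dimension $p-1$ but not in dimension $2p-1$. It therefore lies in the kernel and is not a consequence of (F). ∎

### 6.3. Proof of Theorem D

Let $d_m=\dim\operatorname{End}_G(S^{\otimes m})$ over $\mathbb C$. Then
$$\dim_K\operatorname{End}_{U_q(N)}(S^{\otimes m})=d_m .\tag{6.5}$$
For $\mathfrak{so}_N$, the corresponding equality follows from semisimplicity and equality of characters. For even $N$, (2.3) halves both sides. In particular $d_2=\ell+1$, by the multiplicity-free decomposition of $S\otimes S$ [MS1, §4].

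**The relations hold under $F_q$.** For $k\le\ell$, consider the closed diagram
$$\cap\mu_{2k}(a_k\otimes1^{\otimes k})\cup_{V^{\otimes k}},$$
which contains $\gamma_k$ as a subdiagram. Every tangle $\mathbf 1\to V^{\otimes2k}$ is a combination of braids composed with cups. So the congruences in the proof of Lemma 6.1(a) reduce this diagram to a scalar in $\mathcal O$.

Specializing to $\mathcal{SB}$ at $q^{1/4}=1$ and applying $F$ gives the value $DN(N-1)\cdots(N-k+1)\ne0$. Thus $F_q(\gamma_k)\neq0$.

By Lemma 6.1(b), $F_q(\beta)$ has the $\ell+1$ distinct eigenvalues $\lambda_k$. By (6.5), the $\Pi_k(F_q\beta)$ are therefore a basis of orthogonal idempotents for $\operatorname{End}_{U_q(N)}(S\otimes S)$. Lemma 6.1(b) now gives the relation for $X$. The relation for $E$ follows from $\beta E=\lambda_0E$, $E^2=DE$ and $F_q(E)\ne0$.

**The relations suffice.** By Lemma 6.2(b,c), each $\operatorname{End}_{\mathcal Q}(S^{\otimes m})$ is a finitely generated $\mathcal O$-module.

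In $\mathcal Q\otimes_{\mathcal O}\mathbb C$ the braiding is symmetric. For two vector strands this is the skein relation, for mixed strands it is (6.1), and for two spin strands it is (6.4). The defining relations then include those of $\mathcal{SB}/(\mathrm F)$. So $\mathcal Q\otimes\mathbb C$ is a quotient of $\mathcal{SB}/(\mathrm F)$.

By Theorem C and Nakayama's lemma, $\operatorname{End}_{\mathcal Q}(S^{\otimes m})$ is generated by $d_m$ elements. Its extension to $K$ therefore has dimension at most $d_m$. Since $F_q$ is full, (6.5) shows that it is bijective on this space.

It remains to check the loop identity used in Lemma 2.1. Lemma 6.1(a) gives $\mu_2=\gamma_2+x\cup_S\cap_V$ for a scalar $x$. Composing with $\cup_V$ gives $\lambda_0=x\lambda_0$, so $x=1$. Then (6.2) gives $\cap\mu_2=D\cap_V$. Lemma 2.1 completes the proof. ∎

## 7. Proof of Corollary E

Send $\Gamma$ to the operator of §2. On a weight $\nu$ of $S\otimes S$, the operator $\Gamma\otimes\Gamma$ acts by $(-1)^{n-\sum\nu_i}$. The image of $P_k$ is a quotient of $V^{\otimes k}$, whose weights satisfy $\sum\nu_i\equiv k\pmod2$. So both new relations hold.

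Let $\mathcal D$ be the category before adjoining $\Gamma$. The twist on $S$ is a scalar, so the enlarged category is again ribbon. Any two coupons $\Gamma$ can thus be moved side by side and eliminated by the second relation.

Consequently, an endomorphism diagram of $S^{\otimes m}$ with an even number of these coupons comes from $\mathcal D$. A diagram $f$ with an odd number equals $\Gamma_1(\Gamma_1f)$, where $\Gamma_1f$ comes from $\mathcal D$. The enlarged endomorphism space is therefore a quotient of
$$\operatorname{End}_{\mathcal D}(S^{\otimes m})\oplus\Gamma_1\operatorname{End}_{\mathcal D}(S^{\otimes m}).$$
By Theorem A or D and (2.3), this sum maps isomorphically onto the endomorphism space of the module. Lemma 2.1 gives full faithfulness. Essential surjectivity follows from the fundamental-weight argument at the end of §4. ∎
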